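\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\title{\bf Particle statistics and correlations in networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\C$ and $\D$ be unitary braided fusion categories, regarded as the exchange statistics of two kinds of particles. We prove that particles of kind $\C$ reproduce all correlations which particles of kind $\D$ generate in networks with independent sources if and only if there is a unitary braided functor $\D\to\C$, linear or conjugate-linear. One correlation in a planar network with eight parties decides this, even when shared randomness and approximation are allowed. Every such category with a non-symmetric braiding violates an explicit Bell inequality valid for all permutation statistics, whereas paraparticles never go beyond fermions. This answers a question of Moradi Kalarde et al.
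\end{abstract}

\section{Introduction}

\paragraph{Statistics and networks.}
By a {\it statistics} we mean a strict $C^*$-tensor category $\C$ with $\End(\one)=\mathbb{C}$, with finite direct sums and subobjects, and with a unitary braiding $c_{U,V}:U\otimes V\to V\otimes U$. Its objects are the physical systems, and $c$ describes their exchange (see \cite{DHR}, \cite{Kit}). We often write $UV$ for $U\otimes V$ and $U^m$ for $U^{\otimes m}$. The morphisms $\one\to U$ are called {\it vectors}. They form a Hilbert space with $\langle\eta,\xi\rangle=\eta^*\xi$.

We call $\C$ a {\it permutation statistics} if $c_{V,U}c_{U,V}=1$ for all $U,V$. We call it a {\it fusion statistics} if every object has a conjugate and there are finitely many classes of simple objects.

A {\it network} $\N$ is a braid $\beta$ whose initial ends are divided into consecutive groups, the {\it sources}, and whose final ends are divided into consecutive groups, the {\it parties}. Each party $v$ receives an input $x_v$ and returns an output $a_v$, both from finite sets.

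\paragraph{The basic definitions.}
\begin{Def}
A {\it $\C$-model} on $\N$ assigns an object of $\C$ to each strand and a unit vector $\psi_s$ in the product of its strands to each source $s$. To each party $v$ it assigns positive endomorphisms $E^v_{a|x}$ of the product of its strands, with $\sum_aE^v_{a|x}=1$. The {\it correlation} of the model is
\[
p(\mathbf a|\mathbf x)=\Big\langle\beta\psi,\ \bigotimes_vE^v_{a_v|x_v}\,\beta\psi\Big\rangle,\qquad \psi=\bigotimes_s\psi_s .
\]
We denote by $\Q_\C(\N)$ the convex hull of these correlations.
\end{Def}
The convex hull gives the parties shared randomness. We may always assume that the $E^v_{a|x}$ are projections. Indeed, replacing one strand $U$ of $v$ by $U^{\oplus m}$ replaces the algebra of $v$ by the $m\times m$ matrices over it, and there Naimark's dilation applies.

\begin{Def}
We say that $\C$ {\it simulates} $\D$ if $\Q_\D(\N)\subset\Q_\C(\N)$ for all networks and all input and output sets. A {\it unitary braided functor} is a $*$-functor $F$ with $F(\one)=\one$, together with natural unitaries $F(U)\otimes F(V)\to F(U\otimes V)$ which respect associativity, the unit and the braiding. We allow $F$ to be linear or conjugate-linear on morphisms.
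\end{Def}

\begin{Prop}\label{easy}
If there is a unitary braided functor $\D\to\C$, then $\C$ simulates $\D$.
\end{Prop}
\begin{proof}
Apply the functor to all objects, vectors and measurements of a model. The probabilities are real scalars, so they do not change.
\end{proof}
The devices obtained in this way do not depend on $\beta$. Hence the same simulation works when the wiring is chosen by a referee and hidden from the parties.

\paragraph{The natural examples.}
{\it Bosons} and distinguishable particles are described by finite-dimensional Hilbert spaces. {\it Fermions} are described by finite-dimensional $\mathbb{Z}_2$-graded Hilbert spaces, even maps, and the flip with the Koszul sign. By {\it paraparticles} we mean any permutation statistics in which, for each $U$, there is $C_U<\infty$ with
\begin{equation}\label{growth}
\dim\End(U^m)\le C_U^{\,m}\quad\text{for all }m.
\end{equation}
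Condition (\ref{growth}) holds whenever the objects are finite-dimensional spaces, the tensor product is the usual one, the exchange is given by unitary involutive $R$-matrices, and the morphisms are linear maps compatible with the exchange. This covers the classical parastatistics and the unitary $R$-matrix statistics of \cite{WH}. By {\it anyons} we mean a fusion statistics which is not a permutation statistics.

Our aim is to determine when one statistics simulates another. Moradi Kalarde, Boreiri, Xu, Tendick, Beigi, Perinotti, Guaita and Renou \cite{MK} showed that bosons cannot reproduce certain fermionic correlations in an experiment with hidden wiring. A self-test of a fermionic strategy in that setting was given in \cite{MK2}. The authors of \cite{MK} suggest that particle statistics form a hierarchy of resources, and they ask whether anyons or paraparticles are more powerful than fermions. They also point out that their argument gives no Bell inequality and no tolerance to noise. Earlier, Kitaev, Mayers and Preskill \cite{KMP} simulated general superselection rules in protocols with two parties, and Brennen et al.\ \cite{BIPS} compared anyons with classical models.

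We answer both parts of the question and describe the whole hierarchy of fusion statistics. Anyons always produce correlations that fermions cannot approximate (theorem \ref{bell}). Paraparticles never do (theorem \ref{para}). For a fusion statistics $\D$ the converse of proposition \ref{easy} holds, and a single correlation detects the functor (theorem \ref{main}).

The method comes from the classification of $\mathfrak{S}_\infty$-central states on wreath products by Dudko and Nessonov \cite{DN}, which develops ideas of Olshanski \cite{Ol} and Okounkov \cite{Ok}. There one index is exchanged with a remote one. The resulting {\it asymptotic transposition} does not depend on the remote index, and its nonzero spectral subspaces rebuild the one-particle space. We use the same device to find the particles of $\D$ inside an unknown $\C$-model.

Several other ideas are borrowed. Relations between observables are deduced from perfect correlations as in \cite{PS}. Independent sources fix the complex structure as in \cite{Ren}. The braiding is recovered from hopping operators as in \cite{DHR}, \cite{LW}. The commutator of two crossing strings, which underlies theorem \ref{bell}, is a known witness of long-range entanglement \cite{Haah}, \cite{LLY}. For infinite spin systems, Ogata \cite{Og} compares the braided categories before and after a local channel. In those works on anyons the local algebras are given, while here only the probabilities are known.

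In the rest of the introduction we fix notation and recall the known facts that we need. In section \ref{examples} we construct the test correlation $p_\D$. Section \ref{perm} treats permutation statistics, and section \ref{mainsec} contains theorem \ref{main} and its proof.

\paragraph{Upper and lower extensions.}
Let $U_1,\dots,U_N$ be a row of objects. For $I\subset[N]=\{1,\dots,N\}$ let $U_I$ be the ordered product of the $U_i$, $i\in I$. In $c_{U,V}$ we draw $V$ over $U$. Let $\sigma_I:U_{[N]}\to U_I\otimes U_{I^c}$ be the braid which moves the strands of $I$ to the left, over the other strands. If a second row $(U_i')$ differs from the first only on $I$, then for $f:U_I\to U'_I$ put
\[
f^\up=\sigma_I^*(f\otimes1)\sigma_I,\qquad f^\dn=\sigma_{I^c}^*(1\otimes f)\sigma_{I^c}.
\]
Some positions may carry $\one$. Thus for a vector $\xi$ the morphism $\xi^\up$ creates $\xi$ at the positions $I$, and $\xi^{*\up}$ annihilates it. A position which carries $\one$ in both rows can be ignored.

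\begin{Lm}\label{layers}
\begin{itemize}
\item[\rm(i)] Both extensions preserve sums, products and adjoints. Extending from $I$ to $J\supset I$ and then to $[N]$ is the same as extending from $I$ to $[N]$.
\item[\rm(ii)] If $f$ and $g$ act at disjoint sets of positions, then $f^\up g^\dn=g^\dn f^\up$.
\item[\rm(iii)] If $I$ is an interval, then $f^\up=f^\dn=1\otimes f\otimes1$. In a permutation statistics $f^\up=f^\dn$ for every $I$.
\end{itemize}
\end{Lm}
\begin{proof}
The row can be sorted into the blocks $I$, $J\setminus I$, $J^c$ by separating either $I$ or $J^c$ first. Both ways give the positive braid of this permutation in which any two strands cross at most once. This proves (i). If $f$ acts at $I$, then (i) gives $g^\dn=\sigma_I^*(1\otimes g')\sigma_I$ for some $g'$, whence (ii). Property (iii) follows from the naturality of $c$.
\end{proof}
We use these rules below without further reference.

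\paragraph{The exchange operator.}
Write $c^+=c_{V,U}$ and $c^-=c_{U,V}^{-1}$ for the two exchanges $VU\to UV$. For vectors $\xi:\one\to UL$ and $\eta:\one\to VL$ define a morphism $V\to U$ by
\begin{equation}\label{O}
\OO^\pm(\xi,\eta)=(1_U\otimes\eta^*)(c^\pm\otimes1_L)(1_V\otimes\xi)=(1_U\otimes\eta^*c^\mp)(\xi\otimes1_V).
\end{equation}
The second equality follows from naturality, and so does
\begin{equation}\label{Onat}
\OO^\pm\big((g\otimes1)\xi,(h\otimes1)\eta\big)=g\,\OO^\pm(\xi,\eta)\,h^* .
\end{equation}
Also $\OO^+(\xi,\eta)^*=\OO^-(\eta,\xi)$. For graded Hilbert spaces $\OO^\pm(\xi,\xi)$ is the reduced density operator of $\xi$, with the sign changed on the odd part. This is the asymptotic transposition of the product state $\xi\otimes\xi\otimes\cdots$, as in \cite{DN}.

\paragraph{Known facts.}
\begin{itemize}
\item[(F1)] (\cite{LR}, \cite{Mu}.) Let $X$ have a conjugate $\bar X$ and dimension $d$. There are {\it standard} unit vectors $r:\one\to X\bar X$ and $r':\one\to\bar XX$ with
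\[
(1\otimes r'^*)(r\otimes1)=d^{-1}1_X,\qquad(1\otimes r^*)(r'\otimes1)=d^{-1}1_{\bar X}.
\]
Nested products of standard vectors are standard. Every vector $\one\to XL$ equals $(1\otimes B)r$ for a unique $B:\bar X\to L$. The rule $(A\otimes1)r=(1\otimes A^t)r$ defines a $*$-antiisomorphism $\End(X)\to\End(\bar X)$. The functional $\tr A=r^*(A\otimes1)r$ is a faithful tracial state, and we put $\Tr=d\cdot\tr$. The morphisms $d\,\OO^\pm(r,r)$, which are the twist and its inverse, are unitary.
\item[(F2)] (\cite{DR}; see also \cite{Mu2}.) A permutation statistics in which all objects have conjugates admits a linear unitary braided functor into the fermionic statistics.
\item[(F3)] (\cite{St}.) Let $\pi$ be a real-linear map from the self-adjoint part of a $C^*$-algebra to the self-adjoint operators on a Hilbert space, with $\pi(A^2)=\pi(A)^2$. Then the complexification of $\pi$ is the direct sum of a $*$-homomorphism and a $*$-antihomomorphism.
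\end{itemize}

\section{Examples of correlations}\label{examples}

\paragraph{The network $\N_n$.}
The parties are Alice, Bob and $n$ stations. Each station shares one source with Alice and one with Bob, so the graph of the network is the planar graph $K_{2,n}$. The row of strands is
\[
H_1H_2\cdots H_n,\qquad H_i=Y_iZ_iZ_i'Y_i',
\]
and the sources are $\psi_i:\one\to Y_iZ_i$ and $\psi_i':\one\to Z_i'Y_i'$. The braid takes the $Y_i$ to the left, over all other strands, and gives them to Alice. It takes the $Y_i'$ to the right, under all other strands, and gives them to Bob. Station $i$ receives $Z_iZ_i'$. It has no input and answers ``success'' or ``failure''.

We conjugate all measurements back to the initial row. Then the operators of Alice are upper extensions and those of Bob are lower extensions. The success projection $M_i$ of station $i$ acts on an interval. Put
\[
\Psi_I=\prod_{i\in I}M_i\,\psi,\qquad \Psi=\Psi_{[n]}=\chi_1\otimes\dots\otimes\chi_n,\qquad\chi_i=M_i(\psi_i\otimes\psi_i').
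\]
The next lemma says that if Bob can predict an observable of Alice with the help of the stations in $I$ alone, then this observable uses only the strands $Y_i$, $i\in I$.

\begin{Lm}\label{local}
Consider a model on $\N_n$ in any statistics. Let $\hat A$ and $\hat B$ be self-adjoint operators of Alice and Bob, and let $I\subset[n]$. There is a self-adjoint $f\in\End(Y_I)$ with $\|f^\up\|\le\|\hat A\|$ and
\[
\|(\hat A-f^\up)\Psi\|\le\|(\hat A-\hat B)\Psi_I\|.
\]
\end{Lm}
\begin{proof}
Let $V$ be the isometry which creates the vectors $\psi_j$, $j\notin I$, in the row where their positions are empty. Both $\hat A$ and $V$ are upper extensions from the positions of all $Y_i$ and of the $Z_j$, $j\notin I$. Hence $V^*\hat AV=f^\up$ for some self-adjoint $f\in\End(Y_I)$. We may take $\|f\|\le\|\hat A\|$, truncating $f$ by functional calculus if necessary. Since $V$ is also a lower extension from positions disjoint from those of $f$, we have $Vf^\up=f^\up V$.

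The projection $VV^*$ fixes $\psi$ and commutes with $\hat B$ and with $M_i$, $i\in I$. So it fixes $\Psi_I$ and $\hat B\Psi_I$. Therefore $f^\up\Psi_I=VV^*\hat A\Psi_I$ and
\[
(\hat A-f^\up)\Psi_I=(1-VV^*)(\hat A-\hat B)\Psi_I .
\]
It remains to apply the projections $M_j$, $j\notin I$, which commute with $\hat A$ and $f^\up$.
\end{proof}

\paragraph{The standard model.}
Let $\D$ be a fusion statistics. Let $X$ be the direct sum of two copies of each simple object. We take $\bar X=X$ and fix $d,r,r'$ as in (F1), together with a unit vector $\iota:\one\to X$. We write $X^I$ for the product of copies of $X$ at the positions $I$.

In the {\it standard model} every strand is $X$, every source is $r$, and $M_i=r'r'^*$. By (F1),
\begin{equation}\label{swap}
\chi_i=d^{-1}(1\otimes r'\otimes1)r .
\end{equation}
Let $r_I:\one\to X^IX^I$ be obtained from $r^{\otimes|I|}$ by moving the first strands of all pairs to the left, over the second strands. It differs from the nested product of copies of $r$ by a braid on the second factor $X^I$. So it is standard and defines a map $A\mapsto A^t$ on $\End(X^I)$.

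By (\ref{swap}), $\Psi_I$ is obtained from $r^{\otimes|I|}$, placed at $Y_iY_i'$ for $i\in I$, by creating vectors on intervals of the remaining positions. These creations commute with both kinds of extensions. Hence, if $A\in\End(X^I)$ acts at $Y_I$ and $A^t$ acts at $Y_I'$, then
\begin{equation}\label{mirror}
A^\up\Psi_I=(A^t)^\dn\Psi_I .
\end{equation}

\paragraph{The correlation $p_\D$.}
For each nonempty $I\subset[6]$ choose a real basis of the self-adjoint part of $\End(X^I)$. Let $\Sigma_I$ consist of this basis and all sums of two of its elements.

\begin{Def}
The correlation $p_\D\in\Q_\D(\N_6)$ is that of the standard model with the following measurements. The inputs of Alice and Bob are the pairs $x=(I,A)$ with $A\in\Sigma_I$. On input $x$ Alice measures $A^\up$ and Bob measures $(A^t)^\dn$. The outputs are the eigenvalues.
\end{Def}
By (\ref{mirror}), if Alice and Bob receive the same input $(I,A)$ and the stations in $I$ succeed, then their outputs agree.

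\section{Permutation statistics}\label{perm}

\paragraph{A Bell inequality.}
Consider $\N_4$. Give Alice the inputs $0,1$ and Bob the inputs $0,1,2,3$, with outputs $a,b=\pm1$. Let $q$ be the probability that all four stations succeed. Let $S_{xy}$ be the expectation, on inputs $x,y$, of $ab$ times the indicator of this event. Put
\begin{align*}
S&=S_{02}+S_{03}+S_{12}-S_{13},\\
\delta&=p(a\ne b,\ \text{stations $1,3$ succeed}\mid0,0)+p(a\ne b,\ \text{stations $2,4$ succeed}\mid1,1).
\end{align*}

\begin{Th}\label{bell}
If $\C$ is any permutation statistics, then every $p\in\Q_\C(\N_4)$ satisfies
\begin{equation}\label{ineq}
S\le2q+4\sqrt{q\delta}.
\end{equation}
If $\D$ is a fusion statistics but not a permutation statistics, then some $p\in\Q_\D(\N_4)$ has $\delta=0$ and $S>2q$.
\end{Th}
\begin{proof}
The right side of (\ref{ineq}) is concave in $p$, so we may consider one projective model, with observables $\hat A_x$, $\hat B_y$. Apply lemma \ref{local} to $(\hat A_0,\hat B_0,\{1,3\})$ and to $(\hat A_1,\hat B_1,\{2,4\})$. We get self-adjoint contractions $F_0,F_1$ of Alice with
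\[
\|(\hat A_0-F_0)\Psi\|^2+\|(\hat A_1-F_1)\Psi\|^2\le4\delta .
\]
They act at disjoint positions, so in a permutation statistics they commute. Hence
\[
F_0(\hat B_2+\hat B_3)+F_1(\hat B_2-\hat B_3)\le|F_0+F_1|+|F_0-F_1|\le2 .
\]
Since $\|(\hat B_2+\hat B_3)\Psi\|^2+\|(\hat B_2-\hat B_3)\Psi\|^2=4q$, the Cauchy--Schwarz inequality gives (\ref{ineq}).

Now take the standard model of $\D$. Consider in $\End(X^4)$ the upper extensions of $r(\iota\otimes\iota)^*$ from $\{1,3\}$ and from $\{2,4\}$. Their two products send $\iota^{\otimes4}$ to the vectors $(1\otimes c^\pm\otimes1)(r\otimes r)$. By (F1), these coincide only if $c_{X,X}^2=1$. This is not so, because $X$ contains all simple objects.

A unital $C^*$-algebra of finite dimension is spanned by its self-adjoint unitaries. So there are noncommuting self-adjoint unitaries $A_0,A_1\in\End(X^4)$ which are upper extensions from $\{1,3\}$ and $\{2,4\}$. Let Alice measure them. On inputs $0,1$ let Bob measure their partners from (\ref{mirror}), so that $\delta=0$. On inputs $2,3$ let him measure $\mathrm{sgn}(A_0\pm A_1)^t$, where $\mathrm{sgn}\,0=1$. With $C=A_0A_1+A_1A_0$ we get
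\[
S=q\,\tr\big(|A_0+A_1|+|A_0-A_1|\big)=q\,\tr\big(\sqrt{2+C}+\sqrt{2-C}\big).
\]
Here $q=d^{-8}>0$ and $4-C^2=|A_0A_1-A_1A_0|^2\ne0$. The trace is faithful, so $S>2q$.
\end{proof}

\paragraph{Paraparticles.}
When all objects have conjugates, the next theorem is an immediate consequence of (F2). The exchange operator lets us drop this assumption. For Yang--Baxter representations its kernel is excluded in a similar way in \cite{LPW}.

\begin{Th}\label{para}
Fermions simulate every permutation statistics $\C$ which satisfies {\rm(\ref{growth})}.
\end{Th}

\begin{Lm}\label{support}
For every vector $\xi:\one\to UL$ in such a $\C$ there is an isometry $w:W\to U$ such that $W$ has a conjugate and $(ww^*\otimes1)\xi=\xi$.
\end{Lm}
\begin{proof}
The element $\OO=\OO^+(\xi,\xi)=\OO^-(\xi,\xi)$ of the finite-dimensional algebra $\End(U)$ is self-adjoint. Let $ww^*$ be its support projection and put $\eta=((1-ww^*)\otimes1)\xi$. By (\ref{Onat}), $\OO^+(\eta,\eta)=0$.

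Let $\mathfrak{S}_m$ permute the factors $U$ in $(UL)^m$. Any $s\ne1$ has the form $s'(i\;j)$ with $s'(j)=j$. In $\langle\eta^{\otimes m},s\,\eta^{\otimes m}\rangle$ contract the $j$-th copy of $\eta$ first. This replaces $(i\;j)$ by $\OO^+(\eta,\eta)$ acting on the $i$-th copy of $U$, so the result is $0$. Thus the $m!$ vectors $s\,\eta^{\otimes m}$ are orthogonal. If $\eta\ne0$, then $\dim\End(U^m)\ge m!$ for all $m$, contrary to (\ref{growth}). Hence $\xi=(w\otimes1)\xi_0$ for some $\xi_0$.

The morphism $\OO^+(\xi_0,\xi_0)=w^*\OO w$ is invertible. By (\ref{O}) there is $\epsilon:LW\to\one$ with $(1\otimes\epsilon)(\xi_0\otimes1)=1_W$. Then $h=(\epsilon\otimes1)(1\otimes\xi_0)\in\End(L)$ satisfies $(1\otimes h)\xi_0=\xi_0$, and so $h^2=h$. An idempotent is similar to a projection, so $h=uv$ with $vu=1$. The morphisms $(1\otimes v)\xi_0$ and $\epsilon(u\otimes1)$ satisfy both conjugate equations.
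\end{proof}

\begin{proof}[The proof of theorem \ref{para}]
Apply lemma \ref{support} to every strand of every source, taking for $L$ the product of the other strands of that source. Replace each strand by its subobject $W$ and compress the measurements. The correlation does not change. The new model lies in the full subcategory of objects with conjugates, and we apply (F2) and proposition \ref{easy}.
\end{proof}

\section{The main result}\label{mainsec}

\begin{Th}\label{main}
Let $\D$ be a fusion statistics and $\C$ an arbitrary statistics. The following conditions are equivalent:
\begin{itemize}
\item[\rm(a)] $\C$ simulates $\D$;
\item[\rm(b)] $p_\D\in\Q_\C(\N_6)$;
\item[\rm(c)] there is a unitary braided functor $\D\to\C$, linear or conjugate-linear.
\end{itemize}
If $\C$ is a fusion statistics, they are also equivalent to
\begin{itemize}
\item[\rm(d)] $p_\D$ lies in the closure of $\Q_\C(\N_6)$.
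\end{itemize}
\end{Th}

The main part is the implication from (b) to (c). Until the end of proposition \ref{functor} we assume that $p_\D=\sum_\alpha\lambda_\alpha p_\alpha$, where $\lambda_\alpha>0$ and each $p_\alpha$ has a projective $\C$-model.

\paragraph{The representation of the observables.}
Put $\mathfrak A=\End(X^6)$. Let $E^0_{a|x}\in\mathfrak A$ be the projections of Alice in the standard model. They span the self-adjoint part of $\mathfrak A$. Let $E_{a|x}$ and $E'_{b|y}$ be the projections of Alice and Bob in the model of $p_\alpha$.

An event of probability zero for $p_\D$ has probability zero for each $p_\alpha$. Hence, for $x=(I,A)$,
\begin{equation}\label{sync}
E_{a|x}\Psi_I=E'_{a|x}\Psi_I,\qquad E_{a|x}\Psi=E'_{a|x}\Psi .
\end{equation}
For real numbers $\kappa_{ax}$ it follows that
\[
\Big\|\sum\kappa_{ax}E_{a|x}\Psi\Big\|^2=\sum\kappa_{ax}\kappa_{by}\,p_\alpha(a,b,\ \text{all stations succeed}\mid x,y).
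\]
The same formula holds in the standard model. Averaging over $\alpha$, we see that for every $\alpha$
\begin{equation}\label{linear}
\sum\kappa_{ax}E^0_{a|x}=0\quad\Longrightarrow\quad\sum\kappa_{ax}E_{a|x}\Psi=0 .
\end{equation}
In $p_\D$ all stations succeed with positive probability. So we can fix an $\alpha$ with $\Psi\ne0$. From now on we work in the row $H_1,\dots,H_6$ of this model, and we call its positions {\it legs}.

Let $\K$ be the closed span of all products of the $E_{a|x}$ applied to $\Psi$. By (\ref{sync}), the products of the $E'_{b|y}$ give the same space. Consequently,
\begin{equation}\label{sep}
\text{an operator of Alice which annihilates $\Psi$ annihilates $\K$.}
\end{equation}

\begin{Prop}\label{rep}
After replacing $\C$ by its complex conjugate if necessary, there is a unital $*$-representation $\rho$ of $\mathfrak A$ on $\K$ with the following property. For every $I$ and $A\in\End(X^I)$ there is $g_A\in\End(H_I)$ such that
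\begin{equation}\label{g}
\rho(A^\up)=g_A^\up\big|_\K,\qquad\rho(A^{*\up})=g_A^{*\up}\big|_\K .
\end{equation}
\end{Prop}
\begin{proof}
By (\ref{linear}) and (\ref{sep}), the rule $\pi(E^0_{a|x})=E_{a|x}|_\K$ defines a unital real-linear map on the self-adjoint part of $\mathfrak A$. We have $\pi(A^2)=\pi(A)^2$ for $A\in\Sigma_{[6]}$, since both sides are expressed through one measurement. By polarization this holds for all self-adjoint $A$. Write $\pi=\pi_+\oplus\pi_-$ as in (F3) and put $\rho(A)=\pi_+(A)\oplus\pi_-(A^*)$. This is a homomorphism of real $*$-algebras which extends $\pi$.

For $A\in\Sigma_I$, relation (\ref{sync}), lemma \ref{local} and (\ref{sep}) give (\ref{g}) with a self-adjoint $g_A$. The elements $A$ for which (\ref{g}) can be satisfied form a real $*$-algebra. As $X$ is a sum of two equal objects, $\End(X^I)$ contains a unital copy of the $2\times2$ matrices. The product of the three Pauli matrices is $\sqrt{-1}$. So this real algebra is all of $\End(X^I)$.

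In particular, $\rho(\sqrt{-1})$ is implemented both by some $g\in\End(H_1)$ and by some $g'\in\End(H_2)$. Thus $g\chi_1\otimes\chi_2=\chi_1\otimes g'\chi_2$, and $\Psi$ is an eigenvector of $\rho(\sqrt{-1})$. This operator commutes with $\rho(\mathfrak A)$ and $\Psi$ is cyclic, so it equals $\pm\sqrt{-1}$. In the case of the minus sign we conjugate the scalars in $\C$.
\end{proof}

\paragraph{The multiplicativity.}
Let $e_k\in\mathfrak A$ be the projection $\iota\iota^*$ at leg $k$. It is nonzero in every simple summand of $\mathfrak A$, because $X^5$ contains all simple objects. So $\rho(e_k)\ne0$, and $\rho(e_k)\Psi\ne0$ by (\ref{sep}). By (\ref{g}), the vector $\rho(e_1\cdots e_6)\Psi$ is therefore a nonzero multiple of a product
\[
\Phi=\phi_1\otimes\dots\otimes\phi_6
\]
of unit vectors $\phi_k:\one\to H_k$. Write $\iota_I$ and $\phi_I$ for the products over $I$. For $t:\one\to X^6$ put $\Xi(t)=\rho(t\,\iota_{[6]}^*)\Phi$. Then $\Xi$ is a linear isometry and
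\begin{equation}\label{inter}
\rho(A)\Xi(t)=\Xi(At),\qquad A\in\mathfrak A .
\end{equation}
Let $s:\one\to X^I$ and $g=g_{s\iota_I^*}$. Then $\Xi(s^\up\iota_{I^c})=g^\up\Phi=(g\phi_I)^\up\phi_{I^c}$. Hence the vector
\[
\Xi_I(s)=g\phi_I:\one\to H_I
\]
does not depend on the choice of $g$. Adding a leg $k$ in the state $\iota$ to $s$ adds the leg $k$ in the state $\phi_k$ to $\Xi_I(s)$. In particular, $\Xi_I(\iota_I)=\phi_I$.

\begin{Lm}\label{mult}
Let $I\cap J=\emptyset$, and let $s:\one\to X^I$, $t:\one\to X^J$, $u:\one\to X^{I\cup J}$. Then
\[
\Xi_I(s)^\up\,\Xi_J(t)=\Xi_{I\cup J}(s^\up t),\qquad\Xi_I(s)^{*\up}\,\Xi_{I\cup J}(u)=\Xi_J(s^{*\up}u).
\]
\end{Lm}
\begin{proof}
Filling the unused legs with $\iota$ and $\phi_k$, we may assume that $J=I^c$. By (\ref{g}) and (\ref{inter}),
\[
\Xi(s^\up t)=g^\up\,\Xi(\iota_I^\up t)=g^\up\phi_I^\up\,\Xi_J(t)=\Xi_I(s)^\up\,\Xi_J(t).
\]
In the same way $g^{*\up}\Xi(u)=\Xi(\iota_I^\up s^{*\up}u)=\phi_I^\up\,\Xi_J(s^{*\up}u)$. Applying $\phi_I^{*\up}$ gives the second formula.
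\end{proof}

\paragraph{Exchange through a remote leg.}
We call the legs $4,5,6$ {\it remote}. For $k\le3$ and remote $j$ put $\xi_{kj}=\Xi_{\{k,j\}}(r)$. For distinct $i,k\le3$ define
\begin{equation}\label{T}
T^j_{ik}=d\,\xi_{kj}^{*\up}\,\xi_{ij}^\up=d\,\OO^\pm(\xi_{ij},\xi_{kj}):H_k\to H_i .
\end{equation}
The sign is $+$ for $i<k$ and $-$ for $i>k$. For $i<k$ the second equality is (\ref{O}), and the other case follows by taking adjoints. Thus $(T^j_{ik})^*=T^j_{ki}$.

The same expression in $\D$ is the unitary $\theta_{ik}=d\,\OO^\pm(r,r)$, and $\theta_{ki}=\theta_{ik}^*$. If $l\ne j$ is another remote leg, then two applications of lemma \ref{mult} give
\begin{equation}\label{transport}
(T^j_{ik}\otimes1)\,\Xi_{\{k,l\}}(t)=\Xi_{\{i,l\}}\big((\theta_{ik}\otimes1)t\big),\qquad t:\one\to X^2 .
\end{equation}

\begin{Prop}\label{proj}
Fix distinct $i,k\le3$. The operator $P_k=T^j_{ki}T^j_{ik}$ does not depend on the remote leg $j$ and is a projection. For every remote $j$,
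\begin{itemize}
\item[\rm(i)] $(P_k\otimes1)\xi_{kj}=\xi_{kj}$;
\item[\rm(ii)] $P_k=(1\otimes\epsilon)(\xi_{kj}\otimes1)$ for some $\epsilon:H_jH_k\to\one$.
\end{itemize}
\end{Prop}
\begin{proof}
Put $P^j=T^j_{ki}T^j_{ik}\ge0$. By (\ref{transport}), $(P^j\otimes1)\xi_{kl}=\xi_{kl}$ for $l\ne j$. By (\ref{Onat}) this gives $P^jT^l_{ki}=T^l_{ki}$, and so $P^jP^l=P^l$. Taking adjoints and interchanging $j$ with $l$, we get $P^l=P^lP^j=P^j$. Hence all $P^j$ are equal to one projection, and (i) follows. Property (ii) follows from (\ref{T}) and the last expression in (\ref{O}).
\end{proof}

Choose isometries $w_k:W_k\to H_k$ with $w_kw_k^*=P_k$. Put $w=w_1\otimes w_2\otimes w_3$, and let $w_I$ be the product over $I$.

\begin{Prop}\label{three}
There are a unital $*$-homomorphism $\mu:\End(X^3)\to\End(W_1W_2W_3)$ and unit vectors $v_k:\one\to W_k$ such that
\begin{itemize}
\item[\rm(i)] for each $I\subset[3]$, $\mu$ maps upper extensions from $I$ to upper extensions from $I$;
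\item[\rm(ii)] $\mu$ maps $\iota\iota^*$ at leg $k$ to $v_kv_k^*$ at leg $k$.
\end{itemize}
\end{Prop}
\begin{proof}
Let $t_0:\one\to X^6$ be the nested product of three copies of $r$. By lemma \ref{mult}, $\zeta=\Xi(t_0)$ is the nested product of $\xi_{16}$, $\xi_{25}$, $\xi_{34}$. By proposition \ref{proj}, $(ww^*\otimes1)\zeta=\zeta$ and $ww^*=(1\otimes\epsilon)(\zeta\otimes1)$ for some $\epsilon$. The last equality shows that
\begin{equation}\label{unique}
(hw^*\otimes1)\zeta=0\ \Longrightarrow\ h=0\qquad\text{for }h\in\End(W_1W_2W_3).
\end{equation}
By (F1), any $t:\one\to X^6$ equals $(1\otimes B)t_0$ with $B$ acting at the remote legs. So $\Xi(t)=(1\otimes g_B)\zeta$ is also fixed by $ww^*\otimes1$. In particular $\Phi$ is fixed, and the $v_k=w_k^*\phi_k$ are unit vectors.

Put $\Theta(t)=(w^*\otimes1)\Xi(t)$, and $\mu(A)=w^*g_Aw$ for $A\in\End(X^3)$. Then
\[
(\mu(A)\otimes1)\Theta(t)=\Theta\big((A\otimes1)t\big)\quad\text{for all }t .
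\]
By (\ref{unique}), this identity determines $\mu(A)$. Hence $\mu$ is a unital homomorphism, and by (\ref{g}) it preserves adjoints. For $A\in\End(X^I)$ the element $(w_I^*g_Aw_I)^\up$ satisfies the identity for $A^\up$, which proves (i). By lemma \ref{mult}, $\Xi(e_kt)=(\phi_k\phi_k^*)^\up\,\Xi(t)$, which proves (ii).
\end{proof}

\paragraph{The functor.}
\begin{Prop}\label{functor}
The data of proposition \ref{three} yield a linear unitary braided functor $\D\to\C$.
\end{Prop}
\begin{proof}
For $I\subset[3]$ let $\hat\iota_I:X^I\to X^3$ and $\hat v_I:W_I\to W_{[3]}$ be the isometries which fill the legs outside $I$ with $\iota$ and $v_k$. For $A:X^I\to X^J$ put
\[
F_{JI}(A)=\hat v_J^*\,\mu\big(\hat\iota_JA\hat\iota_I^*\big)\,\hat v_I:W_I\to W_J .
\]
By proposition \ref{three}(ii), $\mu(\hat\iota_I\hat\iota_I^*)=\hat v_I\hat v_I^*$. Hence the maps $F_{JI}$ preserve composition and adjoints, and $F_{II}(1)=1$. We claim that for $l\notin I\cup J$
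\begin{equation}\label{Floc}
F_{J\cup l,\,I\cup l}(A^\up)=F_{JI}(A)^\up ,
\end{equation}
where both extensions are taken from the two legs other than $l$. Indeed, $\hat\iota_{J\cup l}A^\up\hat\iota_{I\cup l}^*$ is an upper extension from these two legs. So $\mu$ maps it to some $h^\up$, and the left side of (\ref{Floc}) is $h_0^\up$, where $h_0:W_I\to W_J$ is the compression of $h$. Multiplying by $\iota\iota^*$ at leg $l$ and using proposition \ref{three}(ii), we find $F_{JI}(A)=h_0$.

Identify each $W_k$ with $W=W_1$ by the unitary $F_{\{k\}\{1\}}(1_X)$. Then $F_{\{k\}\{i\}}(1_X)=1_W$ for all $i,k$. Apply (\ref{Floc}) to the move from leg $2$ to leg $3$ with $l=1$, and to the move from leg $1$ to leg $2$ with $l=3$. No strands cross in these moves, so $F_{JI}(1)=1$ whenever $|I|=|J|$. Therefore $F(A)=F_{JI}(A)$ depends only on $A$.

We have obtained a $*$-functor on the full subcategory with objects $\one,X,X^2,X^3$, with $F(X^m)=W^m$. Relation (\ref{Floc}) with $l=3$ and $l=1$ gives
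\begin{equation}\label{tensor}
F(A\otimes1_X)=F(A)\otimes1_W,\qquad F(1_X\otimes A)=1_W\otimes F(A)
\end{equation}
for all morphisms $A$ between $\one,X,X^2$. For $l=2$, the upper extension of the move from leg $3$ to leg $1$ is the braiding. Hence
\begin{equation}\label{braid}
F(c_{X,X})=c_{W,W}.
\end{equation}

Every object of $\D$ is a subobject of a finite sum of copies of $X$. Since $\C$ has sums and subobjects, $F$ extends to a $*$-functor on $\D$. For the same reason, a natural transformation between multilinear functors on $\D$ is uniquely given by its value at $(X,\dots,X)$, and this value may be any morphism intertwining the actions of $\End(X)$ in all variables. By (\ref{tensor}), the identity of $W^2$ thus extends to natural unitaries
\[
\tau_{U,V}:F(U)\otimes F(V)\to F(U\otimes V).
\]
Let $U=\one$ or $U=X^2$, and write $1_U=\sum A_mA_m^*$ with $A_m:X\to U$. Naturality and (\ref{tensor}) give $\tau_{U,X}(F(A_m)\otimes1)=F(A_m)\otimes1$. So $\tau_{U,X}=1$, and likewise $\tau_{X,U}=1$. Therefore the unit identities hold at $X$ and the associativity identity holds at $(X,X,X)$. The braiding identity holds at $(X,X)$ by (\ref{braid}). By naturality all of them hold everywhere.
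\end{proof}

\paragraph{The proof of theorem \ref{main}.}
Proposition \ref{easy} shows that (c) implies (a). Clearly (a) implies (b) and (b) implies (d). By propositions \ref{rep}--\ref{functor}, (b) gives a linear unitary braided functor into $\C$ or into its complex conjugate. This is (c).

Now let $\C$ be a fusion statistics and assume (d). Fix a free ultrafilter $\omega$ on $\mathbb{N}$. Let $\C^\omega$ be the category whose objects are arbitrary sequences of objects of $\C$. Its morphisms are bounded sequences of morphisms, modulo those which tend to zero in norm along $\omega$. Projections lift to sequences of projections, so $\C^\omega$ is a statistics.

Correlations lie in a bounded subset of a finite-dimensional space. So by Carath\'eodory's theorem $p_\D$ is a finite convex combination of limits of correlations of $\C$-models. A sequence of $\C$-models is a $\C^\omega$-model. Hence $p_\D\in\Q_{\C^\omega}(\N_6)$, and there is a unitary braided functor $F:\D\to\C^\omega$.

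Every object $(W_m)$ in the image of $F$ has a conjugate $(L_m)$. So there are bounded sequences $\xi_m:\one\to W_mL_m$ and $\epsilon_m:L_mW_m\to\one$ with $z_m=(1\otimes\epsilon_m)(\xi_m\otimes1)$ satisfying $\|z_m-1\|\to0$ along $\omega$. Express $\xi_m$ and $\epsilon_m$ through the standard vectors of $W_m$ and use the Cauchy--Schwarz inequality for $\Tr$. For $\omega$-almost all $m$ this gives
\[
\tfrac12\dim W_m\le|\Tr z_m|\le\|\xi_m\|\,\|\epsilon_m\| .
\]
A fusion category has finitely many classes of objects of bounded dimension. So $(W_m)$ is unitarily isomorphic to a constant sequence. The morphism spaces of $\C$ are finite-dimensional, so the constant sequences form a full braided subcategory equivalent to $\C$. Thus $F$ factors through $\C$, and (c) holds.\qed

\paragraph{The hierarchy.}
\begin{Co}
Let $\C$ and $\D$ be fusion statistics.
\begin{itemize}
\item[\rm(i)] If $\C$ does not simulate $\D$, then some linear inequality holds on $\Q_\C(\N_6)$ and fails in a neighbourhood of $p_\D$.
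\item[\rm(ii)] Fermions simulate $\D$ if and only if $\D$ is a permutation statistics.
\item[\rm(iii)] $\C$ simulates fermions if and only if it has an object $f$ with $f\otimes f\cong\one$ and $c_{f,f}=-1$. So the Ising and toric code anyons are strictly stronger than fermions, while semions and Fibonacci anyons are incomparable with fermions.
\item[\rm(iv)] Two modular categories which simulate each other are equivalent, up to complex conjugation.
\item[\rm(v)] Every fusion statistics is strictly weaker than some other one.
\end{itemize}
\end{Co}
\begin{proof}
For (i), use condition (d) and separate $p_\D$ from a closed convex set. Statement (ii) follows from (F2), proposition \ref{easy} and theorem \ref{bell}.

In (iii), a functor sends the odd line to such an $f$. Conversely, take a unitary $m:f\otimes f\to\one$. Since $c_{f\otimes f,f}=1$, naturality gives $m\otimes1=1\otimes m$. So $f$ and $m$ define a unitary braided functor from the fermionic statistics.

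A braided functor from a modular category to a braided fusion category is fully faithful \cite{DMNO}. If such functors exist in both directions, the two categories have equally many simple objects. This proves (iv).

For (v), let $\D_N$ be the category of finite-dimensional $\mathbb{Z}_N$-graded Hilbert spaces in which degrees $a,b$ are exchanged with the phase $\exp(2\pi\sqrt{-1}\,ab/N)$. A functor $\D_N\to\C$ gives an invertible object with self-braiding $\exp(\pm2\pi\sqrt{-1}/N)$. There is none when $N$ is large. For such $N$ the product $\C\boxtimes\D_N$ simulates $\C$ and is not simulated by it.
\end{proof}

\begin{Rem}
Independence of the sources is understood inside each statistics. The medium which supports anyons is part of the theory, and models with defects or boundaries are not considered. In theorem \ref{main}(d) the tolerated error is positive but we do not estimate it; an explicit bound is given only by (\ref{ineq}). We do not decide whether fermions simulate permutation statistics which fail (\ref{growth}).
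\end{Rem}

\end{document}
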